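\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\lra{\longrightarrow}
\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\ol{\overline}
\def\sp#1{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gon}{gon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{IVHS of curves on K3 and other surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a K3 surface with $\Pic(S)=\mathbb ZH$ and $H^2=2p-2$. We prove that, if $p=11$ or $p\ge 13$, every nonsingular curve in $|H|$ has maximal infinitesimal variation of Hodge structure as it moves in $S$. The same holds for the normalization of every nodal curve in $|H|$ with at most $p/2-16\sqrt p$ nodes and, in a smaller range, for arbitrary singularities. The method applies to any nonsingular surface $Y$. If $\varphi:C\to Y$ is an immersion of a curve of genus $g$, we show that the evident upper bound $g-h^0(\varphi^*\Omega^1_Y)$ for the variation is attained, under explicit conditions on the special divisors of $C$ and on the normal bundle.
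\end{abstract}

\section{Introduction}
We work over the complex numbers.

Let $C$ be a nonsingular projective connected curve of genus $g\ge 2$. The differential of the Torelli map sends a class $v\in H^1(C,T_C)$ to the cup product
$$
\delta_v:H^0(C,\omega_C)\lra H^1(C,\cO_C),
$$
the \emph{infinitesimal variation of Hodge structure} (IVHS) along $v$. For general $v$ it is an isomorphism \cite[Corollary (5.20)]{Gr83}. One would like to know what happens when $C$ is only allowed to move inside a given variety.

Let $\varphi:C\to Y$ be a non-constant morphism to a nonsingular variety, with normal sheaf $N_\varphi$. Its first order deformations have a Kodaira--Spencer map $\kappa_\varphi:H^0(C,N_\varphi)\to H^1(C,T_C)$. We put
$$
\var(\varphi):=\max\{\rk \delta_v:\ v\in \mathrm{Im}(\kappa_\varphi)\}
$$
and, following \cite{Se25}, we say that $\varphi$ has \emph{maximal variation} if $\var(\varphi)=g$. The results closest to ours are the following.

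\begin{theorem}\label{T:known}
The following have maximal variation:
\begin{itemize}
\item[(i)] \cite{FP22} nonsingular plane curves of degree $\ge 4$;
\item[(ii)] \cite{GT24} nonsingular ample curves in $\bP^1\times\bP^1$;
\item[(iii)] \cite{Se25} the normalizations of irreducible nodal plane curves of degree $\ge 4$ and positive genus.
\end{itemize}
\end{theorem}

The proofs rely on polar curves, hence on the vector fields of the ambient surface. On an arbitrary surface there is an obstruction, because the $1$-forms coming from $H^0(C,\varphi^*\Omega^1_Y)$ are killed by $\mathrm{Im}(\kappa_\varphi)$. For an immersion (a morphism with everywhere injective differential) such that $\deg N_\varphi>0$ this gives
\begin{equation}\label{E:bound}
\var(\varphi)\le g-h^0(C,\varphi^*\Omega^1_Y).
\end{equation}
Sernesi discusses this obstruction in \cite[\S 2]{Se25}. He singles out K3 surfaces, which have no vector fields, as a case where he knows no example of maximal variation. Our first result concerns every nonsingular curve in the primitive class.

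\begin{theorem}\label{T:smooth}
Let $S$ be a K3 surface with $\Pic(S)=\mathbb ZH$, $H$ ample, and let $\varphi:C\to S$ be the inclusion of any nonsingular curve in $|H|$, of genus $g$. If $g\ge3$ is odd or $g\ge 14$, then
$$
\var(\varphi)=g-h^0(C,\Omega^1_{S|C}).
$$
If $g=11$ or $g\ge 13$, then $\varphi$ has maximal variation.
\end{theorem}

Here the IVHS is a cubic form on $H^0(C,\omega_C)$, the Donagi--Markman cubic \cite{DM96} of the family of jacobians over $|H|$. The theorem says that its hessian vanishes identically only if the cubic is a cone. For arbitrary cubics in five or more variables this is false, see \cite{GR15}.

The next result is an analogue of Theorem \ref{T:known}(iii), and it allows singularities other than nodes.

\begin{theorem}\label{T:singular}
Let $S$ be a K3 surface with $\Pic(S)=\mathbb ZH$, $H$ ample, $H^2=2p-2$. Let $\ol C\in|H|$ be any curve, of geometric genus $g=p-\delta$. Let $\varphi:C\to S$ be induced by its normalization, and let $\kappa$ be the degree of the ramification divisor of $\varphi$.
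\begin{itemize}
\item[(i)] If $\delta+3\kappa\le p/2-16\sqrt p$, then $\varphi$ has maximal variation.
\item[(ii)] If $\kappa=0$ and $g\ge 6p^{3/4}$, then $\var(\varphi)=g-h^0(C,\varphi^*\Omega^1_S)$.
\end{itemize}
\end{theorem}

Nodal curves have $\kappa=0$. In general $\kappa\le\delta$, so (i) applies whatever the singularities are when $\delta\le p/8-4\sqrt p$.

Theorem \ref{T:singular} comes from a statement valid on every surface. Put
$$
\nu(C):=\max_{A\in\Pic(C)}\min\{h^0(A),h^1(A)\}.
$$
This is the largest multiplicity of a point of the theta divisor of $C$, and it equals $\lfloor\sqrt g\rfloor$ for a general curve. A line bundle is \emph{$l$-very ample} if every effective divisor of degree $l+1$ imposes independent conditions on its sections. For $\omega_C$ this means that the gonality satisfies $\gon(C)\ge l+2$.

\begin{theorem}\label{T:general}
Let $\varphi:C\to Y$ be an immersion into a nonsingular surface, and let $\nu=\nu(C)$. Assume that
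\begin{itemize}
\item[(a)] $\omega_C$ and $N_\varphi$ are $4\nu$-very ample;
\item[(b)] $\deg\varphi^*\omega_Y\le g/6-5\nu-1$.
\end{itemize}
Then equality holds in \eqref{E:bound}. In particular $\varphi$ has maximal variation if and only if $H^0(C,\varphi^*\Omega^1_Y)=0$.
\end{theorem}

We do not assume that $\varphi$ is general or that $\varphi^*T_Y$ is semistable. For example, if $\gon(C)\ge4\nu+2$, the theorem applies to every immersion of $C$ in every surface such that $\deg\varphi^*\omega_Y\le -5\nu-2$.

Some related work should be mentioned. The words ``maximal variation'' are also used for the generic finiteness of the moduli map, which for K3 surfaces is proved in \cite{DH22,Bk25}. The ramification of that map is governed by $H^0(C,\Omega^1_{S|C})$ and is studied in \cite{FG26}. In \cite[Theorem 11.2]{Ni26} maximal variation in our sense is asserted for the primitive linear system on a general K3 surface, as a consequence of the Petri condition. We do not use that statement. The Petri condition for a given curve is not sufficient by itself: by \cite[Theorem A]{FG26} a general K3 surface of degree $2$ contains $171$ nonsingular curves of genus $2$ with $H^0(C,\Omega^1_{S|C})\ne0$.

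Our method needs $\nu(C)$ to be small. It therefore does not cover the multiples of $H$, nor the conjecture of \cite{GT24} on sufficiently ample curves, and Theorem \ref{T:general} does not contain Theorem \ref{T:known}. The even genera $g\le12$ are also left out of Theorem \ref{T:smooth}.

Here is the plan. In \S\ref{S:setup} we show that strict inequality in \eqref{E:bound} produces a large cone of classes of rank less than $g/2$. In \S\ref{S:supports} we study the divisors on which such classes are supported. In \S\ref{S:general} we cut the cone with a secant variety and deduce that its general elements are supported on one fixed divisor of small degree. This is impossible, and Theorem \ref{T:general} follows. In \S\ref{S:BN} we sharpen the argument for Brill--Noether general curves. Theorems \ref{T:smooth} and \ref{T:singular} are proved in \S\ref{S:K3}.

\section{Cohomological set-up}\label{S:setup}
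In this section and the next, $C$ is non-hyperelliptic of genus $g\ge3$, $K=\omega_C$, and $N$ is a globally generated line bundle of degree $\ge3$. We fix an extension
$$
\xi:\quad 0\lra T_C\lra E\lra N\lra 0,\qquad \xi\in H^1(K^{-1}N^{-1})=H^0(K^2N)^\vee .
$$
The case to keep in mind is the normal sequence of an immersion in a surface. Put $V=H^0(K)$ and $P=H^0(N)$. The Kodaira--Spencer class of $\sigma\in P$ is $\xi\sigma$, and its IVHS is the symmetric map
$$
\delta_\sigma:V\lra H^1(\cO_C)=V^\vee,\qquad a\mapsto\xi\sigma a .
$$
Up to sign, the coboundary of the dual sequence
\begin{equation}\label{E:dual}
0\lra N^{-1}\lra E^\vee\lra K\lra0
\end{equation}
is $a\mapsto \xi a\in H^1(N^{-1})$. Its kernel $V_0\cong H^0(E^\vee)$ is contained in $\ker\delta_\sigma$ for all $\sigma$, which explains \eqref{E:bound}. We call $\xi$ \emph{defective} if $\ker\delta_\sigma\ne V_0$ for all $\sigma\in P$.

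A class $e\in H^1(N^{-1})=H^0(KN)^\vee$ defines the bilinear form $(\tau,b)\mapsto\sp{e,\tau b}$ on $P\times V$. We denote its rank by $\rk(e)$ and its two kernels by $P_e\subset P$ and $V_e\subset V$.

Suppose that $\xi$ is defective. Let $P^\circ\subset P\setminus\{0\}$ be the open set where $\dim\ker\delta_\sigma$ takes its minimum $k>\dim V_0$, and consider the vector bundle
$$
\cK=\{(\sigma,a):\ \sigma\in P^\circ,\ a\in\ker\delta_\sigma\}
$$
over $P^\circ$. The following notation will be used throughout.
\begin{itemize}
\item $X\subset V$ is the closure of the image of $\cK$.
\item $Z=\xi X\subset H^1(N^{-1})$.
\item $r$ is the rank of a general element of $Z$.
\end{itemize}
Since $X$ is an irreducible cone invariant under translations by $V_0$, the set $Z\cong X/V_0$ is a closed irreducible cone. All its elements have rank $\le r$.

The identity $\xi a^2=0$ in the next proof is also the starting point of \cite{FP22} and \cite{GT24}. For $N=K$ it belongs to the Gordan--Noether theory of cubics with vanishing hessian, see \cite{GR15}.

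\begin{lemma}\label{L:kernel}
Assume that $\xi$ is defective. Then:
\begin{itemize}
\item[(I)] $\dim X=r+k$, and therefore $\dim Z\ge r+1$.
\item[(II)] $2r\le g-k$. If $N=K$, then $2r\le g-k-1$.
\item[(III)] If $r\le h^0(N)-2$, then $P_e$ has no base points for general $e\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(I) We have $\dim\cK=h^0(N)+k$. The fibre of $\cK\to X$ over a general $a$ is $P_{\xi a}\cap P^\circ$, which has dimension $h^0(N)-r$.

(II) Let $(\sigma,a)\in\cK$ be general. A tangent vector $(\tau,a')$ to $\cK$ at this point satisfies
\begin{equation}\label{E:tangent}
\xi\tau a+\xi\sigma a'=0 \quad\text{in } V^\vee .
\end{equation}
Every $\tau\in P$ occurs in such a vector. By generic smoothness so does every $a'\in T_aX$. Evaluating \eqref{E:tangent} on $a$ we find $\sp{\xi,\tau a^2}=0$ for all $\tau\in P$. These equations hold identically on $X$, and differentiating them gives $T_aX\subset V_{\xi a}$. Hence $r+k\le g-r$.

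If $N=K$, then $\sigma\in V_{\xi a}$. Evaluating \eqref{E:tangent} on $\sigma$ we find $\sp{\xi,\sigma^2a'}=0$ for all $a'\in T_aX$. But $\xi\ne0$, so $\sp{\xi,\sigma^3}\neq0$ by Noether's theorem. Thus $\sigma\notin T_aX$, and the inclusion $T_aX\subset V_{\xi a}$ is strict.

(III) Let $\cK_1\subset\cK$ be the dense open set where $\rk(\xi a)=r$ and $\dv(\sigma)$ is reduced. Put
$$
\cK_2=\{(\sigma,a,x)\in\cK_1\times C:\ \sigma(x)=0\}.
$$
The set $\{(\sigma,x)\in P\times C:\sigma(x)=0\}$ is a vector bundle over $C$. Hence $\cK_2$ is irreducible, and it is finite over $\cK_1$. The triples for which $x$ is a base point of $P_{\xi a}$ form a closed subset. If this subset dominates $\cK_1$, it is all of $\cK_2$. Then every element of $P_{\xi a}$ vanishes on $\dv(\sigma)$, so $P_{\xi a}=\mathbb C\sigma$ and $r=h^0(N)-1$, against the hypothesis.
\end{proof}

\section{Supports of cohomology classes}\label{S:supports}
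For an effective divisor $D$ on $C$, let $\sp D\subset H^1(N^{-1})$ be the image of the space of principal parts $H^0(N^{-1}(D)_{|D})$. It is the kernel of the map to $H^1(N^{-1}(D))$. If $e$ is the image of $c$, then
$$
\sp{e,w}=\Res_D(cw),\qquad w\in H^0(KN),
$$
where $\Res_D$ is the sum of the residues at the points of $D$.

We call $D$ a \emph{support} of $e$ if $c$ can be chosen to generate the $\cO_D$-module $N^{-1}(D)_{|D}$. Every $e\in\sp D$ has a support $\le D$. We write $d(e)$ for the least degree of a support of $e$. The same language applies to $\xi$, with $KN$ in place of $N$. If $D_0$ is a support of $\xi$ and $0\ne a\in V$, then
\begin{equation}\label{E:gcd}
D_0-\gcd(D_0,\dv(a))\quad\text{is a support of }\xi a .
\end{equation}

For $1\le d<\deg N$, the spaces $\sp D$ with $\deg D=d$ form a vector bundle of rank $d$ over the symmetric product of $C$. Their union
$$
\Sec_d=\{e:\ d(e)\le d\}
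$$
is the cone over a secant variety of $C$, embedded by $|KN|$. It is closed and irreducible. Secant varieties of curves have the expected dimension \cite{La84}, so
\begin{equation}\label{E:secant}
\mathrm{codim}\,\Sec_d=\max\{0,\ \chi(N)+2g-2-2d\}.
\end{equation}

Let $F_D\subset H^0(\cO_C(D)_{|D})$ and $F'_D\subset H^0(KN^{-1}(D)_{|D})$ be the annihilators of $V$ and of $P$ under $\Res_D$. Their dimensions are
$$
\rho(D)=h^0(D)-1,\qquad \rho'(D)=h^1(N(-D))-h^1(N).
$$
For $N=K$ the inequality in the next lemma is well known, see \cite{Gi10} and \cite[\S 5]{CFP24}.

\begin{lemma}\label{L:rank}
Let $D$ be a support of $e$. Then
$$
\rk(e)\ge \deg D-\rho(D)-\rho'(D).
$$
If $e\ne0$ and $P_e$ has no base points, then $h^0(D)\ge2$.
\end{lemma}

\begin{proof}
Let $c$ be a generator representing $e$. The pairing $\Res_D(c\tau b)$ between $H^0(N_{|D})$ and $H^0(K_{|D})$ is perfect. The images of $P$ and $V$ in these spaces have codimensions $\rho'(D)$ and $\rho(D)$, and the inequality follows. If $\tau\in P_e$ vanishes at no point of $D\neq 0$, then $c\tau$ is a non-zero element of $F_D$.
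\end{proof}

The next lemma passes from supports of the classes $\xi a$ to supports of $\xi$.

\begin{lemma}\label{L:quot}
Let $X'\subset V$ be a closed subset of positive dimension such that $d(\xi a)\le d$ for all $a\in X'$. Then there are effective divisors $D$ and $B$ with
$$
\deg D\le d,\qquad h^0(K(-B))>0,\qquad \xi\in\sp{D+B},
$$
such that, for $M=K(-D-B)$,
$$
\dim X'\le h^0(\det E^\vee\otimes M^{-2})+h^0(K(-B)).
$$
\end{lemma}

\begin{proof}
Observe that $\xi\in\sp{D_0}$ if and only if the subsheaf $K(-D_0)\subset K$ lifts to $E^\vee$ in \eqref{E:dual}.

Let $0\ne a\in X'$, and let $D$ be a support of $\xi a$ of least degree. Then $K(-D-\dv(a))$ lifts to $E^\vee$. The saturation $M$ of a lifting is a line subbundle of $E^\vee$ of degree $\ge-d$. It maps isomorphically onto $K(-D_0)$ for some $D_0\le D+\dv(a)$, and $\xi\in\sp{D_0}$. Put $B=\gcd(D_0,\dv(a))$. Then $\xi a\in\sp{D_0-B}$ and $D_0-B\le D$. By minimality $D_0=D+B$.

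Consider all pairs $(M,B)$, where $M\subset E^\vee$ is a line subbundle with image $K(-D-B)$ in $K$, the divisors $D$ and $B$ are effective, $\deg D\le d$, and $h^0(K(-B))>0$. We have shown that the corresponding spaces $H^0(K(-B))$ cover $X'$. The subbundles $M$ lie in a Quot scheme of finite type, whose tangent space at $M$ is $H^0(\det E^\vee\otimes M^{-2})$. For each $M$ there are finitely many $B$. Stratify the family of pairs by the value of $h^0(K(-B))$. One of the strata sweeps out a set of dimension $\ge\dim X'$, and this gives the inequality.
\end{proof}

Let $\xi$ be defective and let $D_0$ be a support of $\xi$. Since $X$ is irreducible, $B=\gcd(D_0,\dv(a))$ is constant for general $a\in X$. By \eqref{E:gcd}, the divisor $D=D_0-B$ is a support of the general element of $Z$. We call it the \emph{support induced by} $D_0$.

\begin{prop}\label{P:fixed}
Let $\xi$ be defective and let $D$ be the support induced by a support of $\xi$. If $N$ is $l$-very ample, then
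$$
l\le 2\rho(D)+2\rho'(D)-4 .
$$
\end{prop}

\begin{proof}
Write $d=\deg D$, $\rho=\rho(D)$, $\rho'=\rho'(D)$ and $D_0=D+B$ as above. Let $c_0$ be a generator of $K^{-1}N^{-1}(D_0)_{|D_0}$ representing $\xi$. Let $\Lambda$ be the image of
$$
H^0(K(-B))\lra H^0(N^{-1}(D)_{|D}),\qquad a\mapsto c_0a,
$$
and let $\lambda$ be its codimension. The kernel of this map is $H^0(K(-D_0))$. By Riemann--Roch,
$$
\lambda=h^0(D+B)-h^0(B)\ge\rho .
$$
On the other hand $X\subset H^0(K(-B))$, so the image of $\Lambda$ in $H^1(N^{-1})$ contains $Z$. Lemmas \ref{L:kernel}(I) and \ref{L:rank} give $d-\lambda\ge r+1\ge d-\rho-\rho'+1$. Thus
\begin{equation}\label{E:lambda}
\rho\le\lambda\le\rho+\rho'-1 .
\end{equation}

For $\sigma\in P$ vanishing at no point of $D$, consider the linear map
$$
\mu_\sigma:F_D\lra H^0(N^{-1}(D)_{|D})/\Lambda,\qquad f\mapsto f/\sigma .
$$
Let $(\sigma,a)\in\cK$ be general. Then $f=c_0a\sigma$ generates $\cO_C(D)_{|D}$, it lies in $F_D$ because $\xi a\sigma=0$, and $\mu_\sigma(f)=0$. Since $\lambda\ge\rho$, the map $\mu_\sigma$ is not surjective. So there is an element $w\neq0$ of $\Lambda^\perp\subset H^0(KN_{|D})$ which annihilates its image.

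The rank of $\mu_\sigma$ is constant near the general point $\sigma$. Therefore its derivative in any direction $\tau\in P$ sends $\ker\mu_\sigma$ into $\mathrm{Im}\,\mu_\sigma$, and
$$
\Res_D(wf\tau/\sigma^2)=0\qquad\text{for all }\tau\in P .
$$
In other words $h=wf/\sigma^2$ belongs to $F'_D$. It is non-zero because $f$ is a generator. Let $D'\le D$ be the divisor such that $h$ generates $KN^{-1}(D')_{|D'}$. The restriction $P\to H^0(N_{|D'})$ is not surjective, since $h$ annihilates its image. By $l$-very ampleness $\deg D'\ge l+2$, and this restriction has rank at least $l+1$.

The relation
$$
\sigma^2h=wf
$$
determines $\sigma^2_{|D'}$ from $(f,w,h)$. As $\sigma_{|D'}$ is invertible, it is determined up to finitely many choices. The triples $(f,w,h)\in F_D\times\Lambda^\perp\times F'_D$ depend on $\rho+\lambda+\rho'$ parameters. Moreover $(\alpha f,\beta w,\alpha\beta h)$ gives the same relation for all $\alpha,\beta\in\mathbb C^*$. Hence, for each $D'$, the restrictions $\sigma_{|D'}$ so obtained lie in a set of dimension at most $\rho+\lambda+\rho'-2$.

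There are finitely many $D'\le D$, so one of them occurs for a Zariski dense set of $\sigma\in P$. For that divisor we get
$$
l+1\le\rho+\lambda+\rho'-2,
$$
and we conclude by \eqref{E:lambda}.
\end{proof}

\section{Proof of Theorem \ref{T:general}}\label{S:general}
For an immersion in a surface we have $\chi(N_\varphi)=g-1-\deg\varphi^*\omega_Y$. Theorem \ref{T:general} is therefore a special case of the following statement.

\begin{prop}\label{P:general}
Let $\nu=\nu(C)$ and $\chi=\chi(N)$. Assume that $K$ and $N$ are $4\nu$-very ample and that $\chi\ge 5g/6+5\nu$. Then no extension $\xi$ of $N$ by $T_C$ is defective.
\end{prop}

We first show that the supports of a class of small rank are either very short or very long.

\begin{lemma}\label{L:gap}
Let $D$ be a support of $e$, of degree $d$. Assume that $\rk(e)\le r$ and $r+2\nu<\min\{g,\chi\}$. Then
$$
d\le r+2\nu\qquad\text{or}\qquad d\ge g+\chi-r-2\nu .
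$$
In the first case $\rho(D)\le\nu-1$ and $\rho'(D)\le\nu$.
\end{lemma}

\begin{proof}
By the definition of $\nu$, every line bundle $A$ satisfies
\begin{equation}\label{E:nu}
h^0(A)\le\nu+\max\{0,\chi(A)\},\qquad h^1(A)\le\nu+\max\{0,-\chi(A)\}.
\end{equation}
Hence $\rho(D)\le\nu+\max\{-1,d-g\}$ and $\rho'(D)\le\nu+\max\{0,d-\chi\}$. Lemma \ref{L:rank} now gives
$$
r+2\nu\ge\min\{d,\ g,\ \chi,\ g+\chi-d\},
$$
and all the assertions follow.
\end{proof}

\emph{Proof of Proposition \ref{P:general}.}
Suppose that $\xi$ is defective. By Lemma \ref{L:kernel}(II) we have $r<g/2$. Also $g>4\nu$, because $K$ is $4\nu$-very ample. So Lemma \ref{L:gap} applies to all elements of $Z$, and Lemma \ref{L:kernel}(III) applies as well. Put
$$
d_1=g+\chi-r-2\nu,\qquad x=\max\{0,\ 2r+4\nu-\chi\}.
$$
By \eqref{E:secant}, the cone $\Sec_{d_1-1}$ has codimension $x$. It meets $Z$ at the origin, so
$$
X'=\{a\in X:\ \xi a\in\Sec_{d_1-1}\}
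$$
has dimension at least $r+1-x$. By Lemma \ref{L:gap}, $d(\xi a)\le r+2\nu$ for all $a\in X'$.

We claim that
\begin{equation}\label{E:numerics}
r\ge2\nu+2x,\qquad \chi\ge r+6\nu+2x .
\end{equation}
If $x>0$, these inequalities read $2\chi\ge3r+10\nu$ and $3\chi\ge5r+14\nu$. They follow from $r<g/2$ and $\chi\ge5g/6+5\nu$. If $x=0$, then $X'=X$. By Lemmas \ref{L:kernel}(III) and \ref{L:rank}, a support of least degree of a general element of $Z$ moves in a pencil. Thus $r+2\nu\ge\gon(C)>4\nu$. This gives $r\ge2\nu$, and then $\chi\ge2r+4\nu\ge r+6\nu$. The claim is proved, and in particular $\dim X'>0$.

Apply Lemma \ref{L:quot} to $X'$ with $d=r+2\nu$. We have $\deg M\ge-d$ and $\deg E^\vee=g-1-\chi$, so
$$
\chi(\det E^\vee\otimes M^{-2})\le 2d-\chi\le x .
$$
From \eqref{E:nu} and \eqref{E:numerics} we obtain
$$
h^0(K(-B))\ge (r+1-x)-(\nu+x)>\nu .
$$
It follows that $h^0(B)\le\nu$, and Riemann--Roch gives
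$$
\deg B=g-1+h^0(B)-h^0(K(-B))\le g-2+2\nu+2x-r .
$$
Using \eqref{E:numerics} again,
$$
d(\xi)\le r+2\nu+\deg B\le g-2+4\nu+2x<d_1 .
$$

Now take a support of $\xi$ of least degree, and let $D$ be the support it induces. Then $\deg D<d_1$, so $\rho(D)\le\nu-1$ and $\rho'(D)\le\nu$ by Lemma \ref{L:gap}. Proposition \ref{P:fixed} gives $4\nu\le4\nu-6$, a contradiction.
\hfill$\square$

\section{Brill--Noether general curves}\label{S:BN}
When $N=K$ and $\nu$ is about $\sqrt g$, Proposition \ref{P:general} requires $g$ to be larger than about $900$. To reach small genus we replace Lemma \ref{L:gap} by a complete list of the possible supports.

\begin{prop}\label{P:BN}
Let $C$ be a curve of genus $g\ge3$ such that
\begin{equation}\label{E:BN}
h^0(A)\,h^1(A)\le g\qquad\text{for every line bundle }A .
\end{equation}
If $g=2m$ is even, assume also that $m\ge7$ and that $W^1_{m+1}(C)$ is finite. Then no extension $\xi$ of $K$ by $T_C$ is defective.
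\end{prop}

\begin{proof}
By \eqref{E:BN} the curve is not hyperelliptic. Suppose that $\xi$ is defective. Lemma \ref{L:kernel}(II) gives $r\le g/2-1$. For $N=K$ we have $\rho'=\rho$. So Lemma \ref{L:rank} says that every support $D$ of an element of $Z$ satisfies
\begin{equation}\label{E:sum}
h^0(D)+h^1(D)\ge g+1-r\ge g/2+2 .
\end{equation}

\smallskip
\emph{Step 1: the list of supports.} An element $e\in Z$ defines an extension $0\to\cO_C\to F\to K\to0$ with $h^0(F)\ge g+1-r\ge g/2+2$. We argue as in \cite{PR88}. The cone of decomposable vectors in $\bigwedge^2H^0(F)$ has dimension $2h^0(F)-3>g$. Hence it meets the kernel of $\bigwedge^2H^0(F)\to H^0(K)$ outside the origin, and $F$ has a line subbundle with two independent sections. This subbundle maps isomorphically onto some $K(-D')$, and $e\in\sp{D'}$. Therefore $e$ has a support $D$ with $h^1(D)\ge2$.

If also $h^0(D)\ge2$, then \eqref{E:BN} gives
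$$
2\big(h^0(D)+h^1(D)\big)\le h^0(D)h^1(D)+4\le g+4 .
$$
Comparing with \eqref{E:sum}, we find that $g=2m$ is even, $r=m-1$ and $\{h^0(D),h^1(D)\}=\{2,m\}$. By Lemmas \ref{L:kernel}(III) and \ref{L:rank}, this is what happens for general $e\in Z$. \emph{The proposition is thus proved for odd $g$.}

From now on $g=2m$ and $r=m-1$. By Lemma \ref{L:kernel} we have $k=1$, $V_0=0$ and $\dim Z=m$. A support $D$ of an element of $Z$ with $h^1(D)\ge2$ is of one of three types:
\begin{itemize}
\item[(A)] $h^0(D)=1$ and $\deg D\le m-1$;
\item[(B)] $h^0(D)=2$ and $\deg D=m+1$;
\item[(C)] $h^1(D)=2$ and $\deg D=3m-3$.
\end{itemize}
By \eqref{E:sum}, every other support has degree $\ge3m-1$. In particular every support of least degree is in the list.

\smallskip
\emph{Step 2: $d(\xi)>3m-3$.} Suppose that $\xi$ has a support $D_0$ of degree $\le3m-3$, and let $D\le D_0$ be the induced support. It is in the list, and it is not of type (A) by Lemma \ref{L:rank}. If it were of type (C), then $D=D_0$ and $0\ne H^0(K(-D_0))\subset V_0$, which is false. So it is of type (B), and $\rho(D)=\rho'(D)=1$. This contradicts Proposition \ref{P:fixed}, because $K$ is $1$-very ample.

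\smallskip
\emph{Step 3: the cone $Z'=Z\cap\Sec_{3m-4}$ has dimension $\ge m-1$.} If not, a general linear section of $\bP(Z)$ of dimension one is a complete curve $\Gamma$ disjoint from $\bP(Z')$. Put $d=3m-3$. The pairs $([e],D)$ with $[e]\in\Gamma$, $\deg D=d$ and $e\in\sp D$ form a projective set which maps onto $\Gamma$. For each such pair $d(e)=d$. Hence $D$ is of type (C), and the unique principal part on $D$ representing $e$ is a generator.

Choose a nonsingular connected projective curve $\Gamma'$ with a morphism to this set, such that $\Gamma'\to\Gamma$ is not constant. Let $L_1$ be the pullback of $\cO_\Gamma(1)$, so that $\deg L_1>0$. Since $K(-D)$ lies in the finite set $W^1_{m+1}(C)$, the divisors $D$ parametrized by $\Gamma'$ are linearly equivalent. They form a divisor $\cD\subset C\times\Gamma'$ with $\cO(\cD)=\cO_C(D)\boxtimes L_2$ and $\deg L_2\ge0$. The principal parts define a nowhere vanishing section of $(T_C\boxtimes L_1)(\cD)_{|\cD}$. But this line bundle has degree
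$$
(2d-2g+2)\deg L_2+d\deg L_1=(2m-4)\deg L_2+d\deg L_1>0,
$$
a contradiction.

\smallskip
\emph{Step 4: there are effective divisors $D$, $B$ with}
\begin{equation}\label{E:DB}
\xi\in\sp{D+B},\qquad \deg D\le m+1,\qquad h^0(K(-B))\ge m-2 .
\end{equation}
The elements of $Z'$ have a support of type (A) or (B). By Step 3, one of the two types occurs on a subset of dimension $\ge m-1$.

Suppose it is type (A). Lemma \ref{L:quot}, applied to $\{a\in X: d(\xi a)\le m-1\}$, gives $D$ and $B$ with $\deg D\le m-1$ and
$$
h^0(M^{-2})+h^0(K(-B))\ge m-1 .
$$
Note that $\cO_C(2D)=M^{-2}\otimes K(-B)^2$. If $h^0(M^{-2})>0$, then
$$
h^0(2D)\ge h^0(M^{-2})+h^0(K(-B))-1\ge m-2 .
$$
Since $\deg 2D\le g-2$, we also get $h^1(2D)\ge m-1$, and this violates \eqref{E:BN}. So $h^0(M^{-2})=0$ and \eqref{E:DB} holds.

Suppose it is type (B). Divisors of this type lie in finitely many pencils. So for one of them, say $D$, the space $\{a\in V:\xi a\in\sp D\}$ has dimension $\ge m-2$. This is the space of sections of the pushout
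$$
0\lra T_C(D)\lra E_D\lra K\lra0
$$
of \eqref{E:dual}, and $\det E_D=\cO_C(D)$. A non-zero section of $E_D$ spans a line subbundle $A$. It maps isomorphically onto some $K(-B)$, and then $\xi\in\sp{D+B}$. We have
$$
m-2\le h^0(A)+h^0(A^{-1}(D)),\qquad h^0(A^{-1}(D))\le h^0(D)=2 .
$$
Hence $h^0(A)\ge m-4>h^0(D)$. This forces $h^0(A^{-1}(D))=0$, and \eqref{E:DB} holds again.

\smallskip
To conclude, \eqref{E:BN} and \eqref{E:DB} give $h^0(B)\le 2m/(m-2)<3$. By Riemann--Roch $\deg B\le m+3$. Thus $d(\xi)\le2m+4\le3m-3$, which contradicts Step 2.
\end{proof}

\section{Proofs of Theorems \ref{T:smooth} and \ref{T:singular}}\label{S:K3}
In this section $S$ is a K3 surface with $\Pic(S)=\mathbb ZH$, $H$ ample and $H^2=2p-2$. Every curve in $|H|$ is then reduced and irreducible.

\medskip
\emph{Proof of Theorem \ref{T:smooth}.}
For every nonsingular $C\in|H|$, the locus $W^s_d(C)$ with $d\le g-1$ is empty if the Brill--Noether number is negative \cite{Lz86}, and has the expected dimension otherwise \cite[Theorem 1.1]{Ba18}. So \eqref{E:BN} holds, and $W^1_{m+1}(C)$ is finite when $g=2m$. Since $N_\varphi\cong K$, the formula for $\var(\varphi)$ follows from Proposition \ref{P:BN}.

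If $g=11$ or $g\ge13$, then $H^1(S,\Omega^1_S(H))=0$ by \cite[Theorem 3.2]{To20}. By Serre duality and $T_S\cong\Omega^1_S$ we get $H^1(S,\Omega^1_S(-C))=0$. Together with $H^0(S,\Omega^1_S)=0$, this gives $H^0(C,\Omega^1_{S|C})=0$.
\hfill$\square$

\medskip
For singular curves we need two estimates. Both come from the argument of \cite{Lz86}, and the first is known, see \cite{FKP07}. We include the short proofs.

\begin{lemma}\label{L:K3}
In the situation of Theorem \ref{T:singular}:
\begin{itemize}
\item[(I)] $h^0(A)h^1(A)\le p$ for every line bundle $A$ on $C$. In particular $\nu(C)\le\sqrt p$.
\item[(II)] Every quotient line bundle $Q$ of $\varphi^*T_S$ has degree $\ge p/2-\delta-23$.
\end{itemize}
\end{lemma}

\begin{proof}
A slope stable bundle $\cG$ on $S$ has $\chi(\cG,\cG)\le2$. If $\cG$ has rank $n$ and $c_1(\cG)=-H$, Riemann--Roch turns this into
\begin{equation}\label{E:mukai}
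n\,(\chi(\cG)-n)\le p .
\end{equation}

(I) We may assume $n=h^0(A)>0$. Let $\cG$ be the kernel of $H^0(A)\otimes\cO_S\to\varphi_*A$. The image of this map is torsion free of rank one on $\ol C$, of finite colength in $\varphi_*A$. So $\cG$ is a bundle with
$$
c_1(\cG)=-H,\qquad H^0(\cG)=0,\qquad \chi(\cG)\ge n+h^1(A).
$$
Let $\cG'\subset\cG$ be a non-zero reflexive subsheaf with $c_1(\cG')=jH$, $j\ge0$. A general projection of $\cO_S^n$ maps $\cG'$ injectively to a trivial bundle of the same rank. Taking determinants, we see that $j=0$ and that this map is an isomorphism. This contradicts $H^0(\cG)=0$. Therefore $\cG$ is stable, and \eqref{E:mukai} gives the assertion.

(II) Let $\cG$ be the kernel of $T_S\to\varphi_*Q$. It is a bundle of rank two with $c_1(\cG)=-H$, and it is stable because $H^0(T_S)=0$. Since $\chi(T_S)=-20$, we have $\chi(\cG)\ge g-21-\deg Q$. By \eqref{E:mukai}, $2(g-23-\deg Q)\le p$.
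\end{proof}

\emph{Proof of Theorem \ref{T:singular}.}
Put $\nu=\nu(C)\le\sqrt p$.

(i) Let $R$ be the ramification divisor of $\varphi$. Then $T_C(R)$ is a subbundle of $\varphi^*T_S$, with quotient $N\cong K(-R)$. Define a subsheaf $E\subset\varphi^*T_S$ as follows. Away from $R$ it is all of $\varphi^*T_S$. Near each point of $R$ it is the direct sum of $T_C$ and a local complement of $T_C(R)$. We obtain an extension
$$
\xi:\quad 0\lra T_C\lra E\lra N\lra0
$$
which maps to the normal sequence of $\varphi$. Hence $\xi\cdot H^0(N)\subset\mathrm{Im}(\kappa_\varphi)$. It suffices to prove that $H^0(E^\vee)=0$ and that $\xi$ is not defective.

We have $\varphi^*T_S(-R)\subset E$. So a non-zero section of $E^\vee$ would give a non-zero map $\varphi^*T_S\to\cO_C(R)$, and a quotient line bundle of degree $\le\kappa<p/2-\delta-23$. Lemma \ref{L:K3}(II) excludes this.

Applying Lemma \ref{L:K3}(I) to a pencil of least degree, we get $2(g+1-\gon(C))\le p$. Therefore
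$$
\gon(C)\ge p/2-\delta+1>\kappa+4\nu+1 .
$$
Thus $h^0(R+D)=1$ for every effective $D$ of degree $4\nu+1$, and both $K$ and $N$ are $4\nu$-very ample. Finally, the hypothesis implies $\sqrt p\ge32$ and $\delta+6\kappa\le p-32\sqrt p$. So $g\ge6\kappa+30\nu+6$, that is,
$$
\chi(N)=g-1-\kappa\ge5g/6+5\nu .
$$
By Proposition \ref{P:general}, $\xi$ is not defective.

(ii) From $6p^{3/4}\le g\le p$ we get $p^{1/4}\ge6$. Hence $g\ge36\sqrt p\ge30\nu+6$, which is condition (b) of Theorem \ref{T:general}.

Let $A$ be a line bundle of degree $d=\gon(C)$ with $h^0(A)\ge2$, and put $j=\lfloor g/(2d-2)\rfloor$. Then
$$
h^0(A^j)\ge j+1>\frac g{2d-2},\qquad h^1(A^j)\ge g-j(d-1)\ge \frac g2 .
$$
Lemma \ref{L:K3}(I) gives $d-1>g^2/(4p)\ge9\sqrt p$. Therefore $N_\varphi\cong K$ is $4\nu$-very ample, and Theorem \ref{T:general} applies.
\hfill$\square$

\begin{thebibliography}{FKP07}

\bibitem[Bk25]{Bk25} B. Bakker, \emph{A short proof of a conjecture of Matsushita}, Adv. Math. 482 (2025).

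\bibitem[Ba18]{Ba18} A. Bayer, \emph{Wall-crossing implies Brill--Noether: applications of stability conditions on surfaces}, in Algebraic Geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. 97.1, Amer. Math. Soc., 2018.

\bibitem[CFP24]{CFP24} E. Colombo, P. Frediani, G. P. Pirola, \emph{Asymptotic directions in the moduli space of curves}, arXiv:2405.08641.

\bibitem[DM96]{DM96} R. Donagi, E. Markman, \emph{Cubics, integrable systems, and Calabi--Yau threefolds}, Israel Math. Conf. Proc. 9 (1996).

\bibitem[DH22]{DH22} Y. Dutta, D. Huybrechts, \emph{Maximal variation of curves on K3 surfaces}, Tunis. J. Math. 4 (2022).

\bibitem[FG26]{FG26} D. Faro, F. Gounelas, \emph{Ramification of the moduli map for hyperplane sections of K3s and hypersurfaces}, arXiv:2609.29501.

\bibitem[FP22]{FP22} F. F. Favale, G. P. Pirola, \emph{Infinitesimal variation functions for families of smooth varieties}, Milan J. Math. 90 (2022).

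\bibitem[FKP07]{FKP07} F. Flamini, A. L. Knutsen, G. Pacienza, \emph{Singular curves on a K3 surface and linear series on their normalizations}, Internat. J. Math. 18 (2007).

\bibitem[Gi10]{Gi10} A. Ginensky, \emph{A generalization of the Clifford index and determinantal equations for curves and their secant varieties}, arXiv:1002.2023.

\bibitem[GR15]{GR15} R. Gondim, F. Russo, \emph{On cubic hypersurfaces with vanishing hessian}, J. Pure Appl. Algebra 219 (2015).

\bibitem[GT24]{GT24} V. Gonz\'alez-Alonso, S. Torelli, \emph{General infinitesimal variations of Hodge structure of ample curves in surfaces}, arXiv:2402.15158.

\bibitem[Gr83]{Gr83} P. Griffiths, \emph{Infinitesimal variations of Hodge structure (III)}, Compositio Math. 50 (1983).

\bibitem[La84]{La84} H. Lange, \emph{Higher secant varieties of curves and the theorem of Nagata on ruled surfaces}, Manuscripta Math. 47 (1984).

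\bibitem[Lz86]{Lz86} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem[Ni26]{Ni26} M. Nisse, \emph{Maximal infinitesimal variation of Hodge structure for singular curves}, arXiv:2603.17242.

\bibitem[PR88]{PR88} K. Paranjape, S. Ramanan, \emph{On the canonical ring of a curve}, in Algebraic Geometry and Commutative Algebra, Vol. II, Kinokuniya, 1988.

\bibitem[Se25]{Se25} E. Sernesi, \emph{IVHS of nodal plane curves}, arXiv preprint, December 2025.

\bibitem[To20]{To20} B. Totaro, \emph{Bott vanishing for algebraic surfaces}, Trans. Amer. Math. Soc. 373 (2020).

\end{thebibliography}

\end{document}
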